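\documentclass[numbers=enddot,12pt,final,onecolumn,notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{conj}[theo]{Conjecture}
\newenvironment{theorem}{\begin{leftbar}\begin{theo}}{\end{theo}\end{leftbar}}
\newenvironment{lemma}{\begin{leftbar}\begin{lem}}{\end{lem}\end{leftbar}}
\newenvironment{corollary}{\begin{leftbar}\begin{coro}}{\end{coro}\end{leftbar}}
\newenvironment{definition}{\begin{leftbar}\begin{defi}}{\end{defi}\end{leftbar}}
\newenvironment{example}{\begin{leftbar}\begin{exam}}{\end{exam}\end{leftbar}}
\newenvironment{conjecture}{\begin{leftbar}\begin{conj}}{\end{conj}\end{leftbar}}
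\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Determinants of matrices with few blocks of ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Let $D(n,k)$ be the largest absolute value of the determinant of an $n\times n$ zero-one matrix in which the ones of each row form at most $k$ blocks, and let $c_k=\lim_{n\to\infty}D(n,k)^{2/n}$. Bruhn and Rautenbach showed that $c_k\leq 2k$, and that $c_k\geq k$ if a Hadamard matrix of order $k$ exists. We close this gap up to a term of order $1/k$, by proving that
\[
2k-\frac12-\frac1k\ \leq\ c_k\ \leq\ 2k-\frac12-\frac1{48k}
\qquad\text{for all }k\geq1 .
\]
We also prove that $D(n,k)^{2/n}\sim 2k$ whenever $k\to\infty$ and $k/n\to0$, and we disprove the conjecture of Bruhn and Rautenbach that $D(n,2)\leq4^{n/3}$.

\textbf{Keywords:} maximal determinants, consecutive ones property, Petrie matrices, Hadamard's inequality, domino tilings.

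\textbf{MSC2020 Mathematics Subject Classifications:} 15A15, 05B20, 15B36.
\end{abstract}

\tableofcontents

\section*{***}

A zero-one matrix whose ones are consecutive in each row has determinant $0$, $1$ or $-1$, whatever its size. Once a second block of ones is allowed in each row, the determinant can grow exponentially. The rate of this growth, for two blocks and more generally for $k$ blocks, was studied by Bruhn and Rautenbach \cite[\S5]{BruRau18}. They bounded the determinant by $(2k)^{n/2}$, constructed examples with determinant about $k^{n/2}$, and thought it likely that the upper bound could be lowered substantially. For $k=2$, they conjectured the bound $4^{n/3}$.

We show that the base $2k$ can be lowered by $\frac12$, and by hardly more: the correct base is $2k-\frac12-\Theta(1/k)$. The upper bound comes from a strengthening of Hadamard's inequality for integer vectors with sum zero. The lower bound comes from a signed adjacency matrix of the $k$-dimensional grid, whose columns can be reordered so that the signs in each row alternate. For $k=2$, the resulting determinants count domino tilings, and the ordinary chessboard already refutes the conjecture. A second construction shows that $2k$ remains the correct base, to first order, when $k$ grows with $n$ and $k=o(n)$. We do not find the exact base for any fixed $k\geq2$.

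Section \ref{sect.not} fixes the notation. The general results are stated in Section \ref{sect.thms} and proved in Section \ref{sect.proofs}. Section \ref{sect.conj} treats the conjecture for two blocks. Section \ref{sect.fin} says what remains open, and uses our inequality to improve another bound from \cite{BruRau18}, concerning paths in a tree.

\subsubsection*{Remarks}

\textbf{1.} The best earlier bounds known to us are the following ones from \cite{BruRau18}, written in the notation of the abstract.

\begin{enumerate}
\item[\textbf{(a)}] One always has $D(n,k)\leq(2k)^{n/2}$. If $k\mid n$ and a Hadamard matrix of order $k$ exists, then $D(n,k)\geq k^{(n-k)/2}$ (\cite[Theorem 9]{BruRau18}).

\item[\textbf{(b)}] One has $D(n,2)\leq3.936^{n/2}$, and $D(n,2)\geq4^{(n-3)/3}$ if $3\mid n$ (\cite[Theorem 10]{BruRau18} and the construction following it).
\end{enumerate}

\textbf{2.} The same paper also considers matrices with few ones, rather than few blocks. Its conjecture on matrices with at most $2n$ ones was proved by Araujo, Balogh and Wang \cite{ArBaWa22}; see \cite{Schein19} and \cite{Semons20} for further bounds of this kind. These results do not apply here, since a block can be arbitrarily long.

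\textbf{3.} Several of our ingredients are borrowed. Taking differences of adjacent columns, and shortening vectors before applying Hadamard's inequality, are both done in \cite{BruRau18}. (There, the rows are shortened; we shorten the columns.) Averaging over a random order is familiar from Radhakrishnan's proof of Br\'egman's theorem \cite{Radhak97}. The signing of the grid that we use is due to Kasteleyn \cite{Kastel61} in dimension $2$; in higher dimensions it is known from staggered lattice fermions \cite{Susski77}.

\section{\label{sect.not}Notations}

The following conventions are in force throughout the paper.

\begin{itemize}
\item We write $[n]=\{1,2,\ldots,n\}$. Standard basis vectors are denoted by $\ee_i$, whereas $e$ is the base of the natural logarithm.

\item A \emph{block} of a zero-one vector is a maximal run of consecutive ones. For instance, $(1,1,0,0,1,0)$ has two blocks.

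\item A \emph{$k$-block matrix} is a square zero-one matrix with at most $k$ blocks in each row. In \cite{BruRau18}, such a matrix is said to have the \emph{$k$-consecutive ones property}. The $1$-block matrices are the transposes of the square \emph{Petrie matrices}; their determinants lie in $\{0,1,-1\}$ by \cite{FulGro65} or \cite{GorWil74}.

\item For a real vector or matrix $B$, we let $\|B\|^2$ be the sum of the squares of its entries.

\item A \emph{zero-sum matrix} is a real $n\times(n+1)$-matrix in which each row has sum $0$. The columns of such a matrix $B$ add up to the zero vector, so all its $n\times n$-minors have the same absolute value. We call this value $\Delta(B)$. If $n=0$, then $\Delta(B)=1$.

\item Given a totally ordered set of coordinates, we call a vector \emph{$k$-alternating} if it can be written as
\[
\sum_{i=1}^{\ell}\left(\ee_{a_i}-\ee_{b_i}\right)
\qquad\text{with }\ell\leq k\text{ and }a_1<b_1\leq a_2<b_2\leq\cdots\leq a_\ell<b_\ell .
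\]

\item Expected values are denoted by $\EE$.
\end{itemize}

\section{\label{sect.thms}Theorems}

\subsection{Definitions}

\begin{definition}
Let $n$ and $k$ be positive integers.

\textbf{(a)} We let $D(n,k)$ be the maximum of $|\det A|$ over all $k$-block matrices $A$ of order $n$.

\textbf{(b)} We set $c_k=\sup_{n\geq1}D(n,k)^{2/n}$.
\end{definition}

A direct sum of $k$-block matrices is a $k$-block matrix. Hence $D(n+n',k)\geq D(n,k)D(n',k)$, and Fekete's lemma gives
\begin{equation}
c_k=\lim_{n\to\infty}D(n,k)^{2/n}.\label{eq.fekete}
\end{equation}

\begin{example}
We have $D(n,1)=1$ for all $n$, so $c_1=1$. The $2$-block matrix
\[
\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix}
\]
has determinant $2$, so $c_2\geq2^{2/3}$.
\end{example}

Our bounds are expressed by two integrals.

\begin{definition}
\textbf{(a)} For any real $d\geq2$, we set
\[
U(d)=\exp\int_0^1\log(d-t)\,\mathrm{d}t=\frac{d^d}{e\,(d-1)^{d-1}}.
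\]

\textbf{(b)} For any positive integer $k$, we set
\[
L_k=\exp\int_{[0,1]^k}\log\left(\sum_{i=1}^k4\cos^2(\pi\theta_i)\right)\mathrm{d}\theta_1\cdots\mathrm{d}\theta_k .
\]
\end{definition}

\subsection{The upper bound}

For the upper bound, only the average number of blocks per row matters.

\begin{theorem}
\label{thm.upper}Let $n$ be a positive integer, and let $k\geq1$ be real. Let $A$ be a zero-one matrix of order $n$ whose rows have at most $kn$ blocks in total. Then,
\[
|\det A|\leq U(2k)^{n/2}.
\]
\end{theorem}

This is a consequence of the following inequality, which makes no reference to blocks.

\begin{theorem}
\label{thm.zerosum}Let $n\geq1$, and let $B$ be an $n\times(n+1)$ zero-sum matrix with integer entries.

\textbf{(a)} If $\Delta(B)\neq0$, then
\[
\Delta(B)^2\leq\prod_{s=0}^{n-1}\left(\frac{\|B\|^2}{n+1}-\frac sn\right).
\]

\textbf{(b)} If $d\geq2$ satisfies $\|B\|^2\leq dn$, then $\Delta(B)\leq U(d)^{n/2}$.
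\end{theorem}

Both theorems are proved in Subsection \ref{subsect.pf.upper}.

\subsection{The lower bound}

\begin{theorem}
\label{thm.lower}Let $k$ be a positive integer.

\textbf{(a)} For each positive integer $m$, there is a $k$-block matrix $A$ of order $2^{k-1}(m^k+1)$ such that
\[
(\det A)^4=\prod_{(j_1,\ldots,j_k)\in[2m]^k}\ \sum_{i=1}^k4\cos^2\frac{\pi j_i}{2m+1}.
\]

\textbf{(b)} We have $c_k\geq L_k$.
\end{theorem}

The matrices are constructed in Subsection \ref{subsect.pf.lower}.

\subsection{The growth constant}

Theorems \ref{thm.upper} and \ref{thm.lower} give $L_k\leq c_k\leq U(2k)$. These two bounds are very close to each other, which yields our main result:

\begin{theorem}
\label{thm.main}Every positive integer $k$ satisfies
\[
2k-\frac12-\frac1k\ \leq\ c_k\ \leq\ 2k-\frac12-\frac1{48k}.
\]
\end{theorem}

The necessary estimates are made in Subsection \ref{subsect.pf.main}.

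\subsection{A growing number of blocks}

The matrices of Theorem \ref{thm.lower} have order at least $2^k$. The leading term $2k$ is reached much earlier:

\begin{theorem}
\label{thm.growing}Let $n$ and $k$ vary in such a way that $k\to\infty$ and $k/n\to0$. Then,
\[
D(n,k)^{2/n}=(2+o(1))\,k.
\]
\end{theorem}

We prove this in Subsection \ref{subsect.pf.growing}.

\section{\label{sect.proofs}Proofs}

\subsection{Blocks and alternating vectors}

Number the coordinates of $\ZZ^n$ by $1,\ldots,n$, and those of $\ZZ^{n+1}$ by $0,1,\ldots,n$. Let $\partial:\ZZ^n\to\ZZ^{n+1}$ be the linear map with $\partial\ee_j=\ee_{j-1}-\ee_j$. It is an isomorphism onto the lattice of integer vectors with sum $0$. If $A$ is a square integer matrix, then $\partial A$ denotes the zero-sum matrix obtained by applying $\partial$ to each row.

\begin{lemma}
\label{lem.diff}\textbf{(a)} Every square integer matrix $A$ satisfies $\Delta(\partial A)=|\det A|$.

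\textbf{(b)} If $x$ is a zero-one vector with exactly $\ell$ blocks, then $\|\partial x\|^2=2\ell$.

\textbf{(c)} The map $\partial$ restricts to a bijection from the zero-one vectors with at most $k$ blocks to the $k$-alternating vectors.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.diff}.]
Deleting the last column of $\partial A$ leaves the product of $A$ with a unitriangular matrix. This gives \textbf{(a)}. The indicator vector of the interval $\{a+1,a+2,\ldots,b\}$ is sent by $\partial$ to $\ee_a-\ee_b$, and distinct blocks of a vector use disjoint pairs $\{a,b\}$. This gives \textbf{(b)}. Finally, the zero-one vectors with at most $k$ blocks are exactly the indicator vectors of unions of at most $k$ disjoint intervals, whence \textbf{(c)}.
\end{proof}

The next lemma lets us repair a matrix whose rows are almost alternating, at the cost of a few extra rows and columns.

\begin{lemma}
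\label{lem.groups}Let $M$ be a square matrix of order $N$ whose columns are divided into $r$ nonempty groups of consecutive columns. Assume that each row of $M$ is nonzero on at most $k$ groups, and that its nonzero entries in each such group, read from left to right, form one of the lists
\[
(1),\qquad(-1),\qquad(1,-1).
\]
Then, there is a $k$-block matrix $A$ of order $N+r$ with $|\det A|=|\det M|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.groups}.]
Insert $r+1$ zero columns $g_0,g_1,\ldots,g_r$ so that the $j$-th group lies between $g_{j-1}$ and $g_j$. Whenever a row has the list $(1)$ in the $j$-th group, add $-1$ to its entry in column $g_j$. Whenever it has the list $(-1)$ there, add $1$ to its entry in column $g_{j-1}$. Each group on which the row is nonzero now contributes a vector $\ee_a-\ee_b$ with $g_{j-1}\leq a<b\leq g_j$. Thus, all rows have become $k$-alternating.

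Append the $r$ rows $\ee_{g_{j-1}}-\ee_{g_j}$ for $j\in[r]$. We obtain an $(N+r)\times(N+r+1)$-matrix $B$ with $k$-alternating rows. By Lemma \ref{lem.diff}, we have $B=\partial A$ for a $k$-block matrix $A$, and $|\det A|=\Delta(B)$. To compute $\Delta(B)$, delete column $g_r$. The appended rows vanish on the columns of $M$, and form a unitriangular matrix on the columns $g_0,\ldots,g_{r-1}$. Hence $\Delta(B)=|\det M|$.
\end{proof}

\subsection{\label{subsect.pf.upper}Proofs of Theorem \ref{thm.zerosum} and Theorem \ref{thm.upper}}

\begin{proof}[Proof of Theorem \ref{thm.zerosum}.]
\textbf{(a)} Let $v_0,v_1,\ldots,v_n$ be the columns of $B$. They have sum $0$, and any $n$ of them are linearly independent. For $i\neq j$, set
\[
a_{ij}=\max\{-\langle v_i,v_j\rangle,0\}\qquad\text{and}\qquad b_{ij}=\max\{\langle v_i,v_j\rangle,0\}.
\]
Set $a_{ii}=b_{ii}=0$. All these numbers are nonnegative integers, and are symmetric in $i$ and $j$. Let $w_i=\sum_ja_{ij}$. From $\langle v_i,v_0+\cdots+v_n\rangle=0$, we obtain
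\begin{equation}
w_i=\|v_i\|^2+\sum_jb_{ij}>0.\label{eq.w}
\end{equation}

For a subset $P$ of $\{0,1,\ldots,n\}$ and an index $j\notin P$, let $\delta(j,P)$ be the distance from $v_j$ to the span of $\{v_i\mid i\in P\}$. We claim that
\begin{equation}
\delta(j,P)^2\leq\|v_j\|^2-\sum_{i\in P}\frac{a_{ij}}{w_i}.\label{eq.dist}
\end{equation}

[\textit{Proof of (\ref{eq.dist}):} Set $t_i=a_{ij}/w_i\geq0$. For distinct $i,l\in P$, we have
\[
t_it_l\langle v_i,v_l\rangle\leq t_it_lb_{il}\leq\tfrac12\left(t_i^2+t_l^2\right)b_{il}.
\]
Therefore, (\ref{eq.w}) gives
\[
\Big\|\sum_{i\in P}t_iv_i\Big\|^2\leq\sum_{i\in P}t_i^2\Big(\|v_i\|^2+\sum_lb_{il}\Big)=\sum_{i\in P}t_i^2w_i.
\]
Moreover, $t_i\langle v_i,v_j\rangle=-t_ia_{ij}$, because $t_i=0$ unless $\langle v_i,v_j\rangle<0$. Hence,
\[
\delta(j,P)^2\leq\Big\|v_j+\sum_{i\in P}t_iv_i\Big\|^2
\leq\|v_j\|^2+\sum_{i\in P}\left(t_i^2w_i-2t_ia_{ij}\right)
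=\|v_j\|^2-\sum_{i\in P}\frac{a_{ij}^2}{w_i}.
\]
Since $a_{ij}$ is an integer, we have $a_{ij}^2\geq a_{ij}$, and (\ref{eq.dist}) follows.]

Now let $(\sigma_0,\sigma_1,\ldots,\sigma_n)$ be a uniformly random ordering of $\{0,1,\ldots,n\}$. For $0\leq s<n$, set $\delta_s=\delta\left(\sigma_s,\{\sigma_0,\ldots,\sigma_{s-1}\}\right)$. Whatever the ordering, the parallelepiped spanned by $v_{\sigma_0},\ldots,v_{\sigma_{n-1}}$ has volume $\Delta(B)$. That is,
\begin{equation}
\Delta(B)=\delta_0\delta_1\cdots\delta_{n-1}.\label{eq.vol}
\end{equation}
In particular, all $\delta_s$ are positive.

The index $\sigma_s$ is uniformly distributed. Given that $\sigma_s=j$, each index $i\neq j$ precedes it with probability $s/n$. Thus, (\ref{eq.dist}) yields
\[
\EE\,\delta_s^2\leq\frac1{n+1}\sum_{j=0}^n\left(\|v_j\|^2-\frac sn\sum_{i=0}^n\frac{a_{ij}}{w_i}\right)=\frac{\|B\|^2}{n+1}-\frac sn,
\]
where we have used that $\sum_ja_{ij}/w_i=1$ for each of the $n+1$ indices $i$. By (\ref{eq.vol}) and Jensen's inequality,
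\[
\log\left(\Delta(B)^2\right)=\sum_{s=0}^{n-1}\EE\log\left(\delta_s^2\right)\leq\sum_{s=0}^{n-1}\log\left(\frac{\|B\|^2}{n+1}-\frac sn\right).
\]
This is the claim of \textbf{(a)}. We have also seen that all factors in it are positive.

\textbf{(b)} We may assume that $\Delta(B)\neq0$. Since $\frac d{n+1}\geq\frac2{n+1}\geq\frac1n$, we have
\[
\frac{\|B\|^2}{n+1}-\frac sn\leq d-\frac d{n+1}-\frac sn\leq d-\frac{s+1}n.
\]
The function $t\mapsto\log(d-t)$ is decreasing. Hence, part \textbf{(a)} gives
\[
\log\left(\Delta(B)^2\right)\leq\sum_{s=1}^n\log\left(d-\frac sn\right)\leq n\int_0^1\log(d-t)\,\mathrm{d}t=n\log U(d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}.]
Lemma \ref{lem.diff} gives $\|\partial A\|^2\leq2kn$ and $\Delta(\partial A)=|\det A|$. Apply Theorem \ref{thm.zerosum} \textbf{(b)} to $B=\partial A$ and $d=2k$.
\end{proof}

\subsection{\label{subsect.pf.lower}Proof of Theorem \ref{thm.lower}}

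\begin{proof}[Proof of Theorem \ref{thm.lower}.]
\textbf{(a)} For a point $x$ of the grid $[2m]^k$ and for $i\in[k]$, set
\[
\eta_i(x)=(-1)^{x_1+\cdots+x_{i-1}}.
\]
Define a matrix $K$, with rows and columns indexed by the grid, by
\[
K_{x,\,x+\ee_i}=\eta_i(x)\qquad\text{and}\qquad K_{x,\,x-\ee_i}=-\eta_i(x)
\]
whenever the second index lies in the grid. All other entries are $0$.

We first compute $\det K$. Let $S$ be the matrix of order $2m$ with entries $1$ just above the diagonal, $-1$ just below it, and $0$ elsewhere. Let $Z$ be the diagonal matrix with entries $(-1)^1,(-1)^2,\ldots,(-1)^{2m}$. Then,
\[
K=K_1+\cdots+K_k,\qquad\text{where }K_i=Z^{\otimes(i-1)}\otimes S\otimes I^{\otimes(k-i)}.
\]
In particular, $K$ is skew-symmetric. From $SZ=-ZS$, we obtain $K_iK_j=-K_jK_i$ for $i\neq j$. Together with $Z^2=I$, this gives
\[
K^2=\sum_{i=1}^kI^{\otimes(i-1)}\otimes S^2\otimes I^{\otimes(k-i)}.
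\]
The tridiagonal Toeplitz matrix $S$ has the eigenvalues $2\sqrt{-1}\cos\frac{\pi j}{2m+1}$ for $j\in[2m]$. Hence,
\begin{equation}
(\det K)^2=\prod_{(j_1,\ldots,j_k)\in[2m]^k}\ \sum_{i=1}^k4\cos^2\frac{\pi j_i}{2m+1}.\label{eq.detK}
\end{equation}

Call a grid point \emph{odd} or \emph{even} according to the parity of the sum of its coordinates. There are $N=2^{k-1}m^k$ points of each kind. Let $M$ be the submatrix of $K$ with odd rows and even columns. The matrix $K$ is skew-symmetric, and its nonzero entries join points of opposite parity. Thus $|\det K|=(\det M)^2$.

It remains to order the columns of $M$ so that Lemma \ref{lem.groups} applies. Divide the even points into $2^{k-1}$ groups according to their residues in $(\ZZ/2\ZZ)^k$. Each function $\eta_i$ is constant on each group. Place the groups one after another, and order the points $y$ of each group by weakly decreasing value of
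\[
h(y)=\sum_{i=1}^k\eta_i(y)\,y_i.
\]

Consider the row of an odd point $x$. For each $i\in[k]$, it has the entry $1$ at $y^+=x+\eta_i(x)\ee_i$ and the entry $-1$ at $y^-=x-\eta_i(x)\ee_i$, as far as these points lie in the grid. It has no other nonzero entries. The points $y^+$ and $y^-$ have the same residue, and different values of $i$ give different residues. Moreover, $\eta_i(y^{\pm})=\eta_i(x)$, since $\eta_i$ does not depend on the $i$-th coordinate. If both points lie in the grid, we therefore have
\[
h(y^+)-h(y^-)=2\eta_i(x)^2=2,
\]
so the entry $1$ stands to the left of the entry $-1$.

Lemma \ref{lem.groups}, with $r=2^{k-1}$, now provides a $k$-block matrix $A$ of order $N+2^{k-1}$ such that $(\det A)^4=(\det M)^4=(\det K)^2$. In view of (\ref{eq.detK}), part \textbf{(a)} follows.

\textbf{(b)} For $\theta\in(0,1]$, set $\varphi_m(\theta)=\lceil2m\theta\rceil/(2m+1)$. The matrix $A$ from part \textbf{(a)} satisfies
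\begin{equation}
\frac2N\log|\det A|=\int_{(0,1]^k}\log\left(\sum_{i=1}^k4\cos^2\left(\pi\varphi_m(\theta_i)\right)\right)\mathrm{d}\theta_1\cdots\mathrm{d}\theta_k.\label{eq.riemann}
\end{equation}
Write $\lceil2m\theta\rceil$ as $m+u$ or as $m+1-u$, with $u\geq1$. In both cases,
\[
\left|\theta-\tfrac12\right|\leq\frac u{2m}\qquad\text{and}\qquad\left|\varphi_m(\theta)-\tfrac12\right|=\frac{u-1/2}{2m+1}\geq\frac13\cdot\frac u{2m}.
\]
Since $|\cos(\pi\varphi)|\geq2\left|\varphi-\frac12\right|$ on $[0,1]$, the integrand in (\ref{eq.riemann}) lies between $2\log\left|\theta_1-\frac12\right|$ and $\log(4k)$. By dominated convergence, the integral tends to $\log L_k$ as $m\to\infty$. The order of $A$ is $(1+o(1))N$. Hence $c_k\geq L_k$.
\end{proof}

\subsection{\label{subsect.pf.main}Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}.]
We start with the upper bound. Set $a=2k-\frac12$. Then,
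\[
\log U(2k)=\log a+\int_0^{1/2}\log\left(1-\frac{t^2}{a^2}\right)\mathrm{d}t\leq\log a-\frac1{24a^2}.
\]
Using Theorem \ref{thm.upper} and the inequality $e^{-y}\leq1/(1+y)$ for $y\geq0$, we find
\[
c_k\leq U(2k)\leq a-\frac1{24a+1/a}\leq a-\frac1{48k}.
\]

The lower bound is clear for $k=1$, since $c_1=1$. Assume that $k\geq2$, and set $d=2k$. Let $\psi_1,\ldots,\psi_k$ be independent and uniformly distributed in $[0,2\pi]$. Set
\[
X=\frac1k\sum_{i=1}^k\cos\psi_i\qquad\text{and}\qquad p_j=\EE\,X^{2j}.
\]
We have $4\cos^2(\pi\theta)=2+2\cos(2\pi\theta)$, and $-X$ has the same distribution as $X$. Thus,
\begin{equation}
\log\frac{L_k}d=\EE\log(1+X)=\frac12\,\EE\log\left(1-X^2\right)=-\sum_{j\geq1}\frac{p_j}{2j}.\label{eq.moments}
\end{equation}
From $\EE\cos^2\psi_i=\frac12$ and $\EE\cos^4\psi_i=\frac38$, we obtain
\[
p_1=\frac1d\qquad\text{and}\qquad p_2=\frac1{k^4}\left(\frac{3k}8+\frac{3k(k-1)}4\right)\leq\frac3{d^2}.
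\]
For the higher moments, integration by parts in $\psi_i$ gives
\[
\EE\left(X^{2j+1}\cos\psi_i\right)=\frac{2j+1}k\,\EE\left(X^{2j}\sin^2\psi_i\right).
\]
Average this over $i\in[k]$. The Cauchy--Schwarz inequality gives $\frac1k\sum_i\sin^2\psi_i\leq1-X^2$, so that $kp_{j+1}\leq(2j+1)(p_j-p_{j+1})$. Because $k\geq2$, it follows that $(2j+3)p_{j+1}\leq(2j+1)p_j$. Hence $p_j\leq5p_2/(2j+1)$ for all $j\geq2$, and
\[
\sum_{j\geq2}\frac{p_j}{2j}\leq\frac{15}{d^2}\sum_{j\geq2}\frac1{2j(2j+1)}=\frac{15}{d^2}\left(\frac56-\log2\right)<\frac{17}{8d^2}.
\]
Set $y=\frac1{2d}+\frac2{d^2}$, so that $0<y<1$. By (\ref{eq.moments}),
\[
-\log\frac{L_k}d<\frac1{2d}+\frac{17}{8d^2}\leq y+\frac{y^2}2\leq-\log(1-y).
\]
Theorem \ref{thm.lower} \textbf{(b)} now yields $c_k\geq L_k\geq d(1-y)=2k-\frac12-\frac1k$.
\end{proof}

\subsection{\label{subsect.pf.growing}Proof of Theorem \ref{thm.growing}}

We need two known facts. The first is a standard averaging bound, going back to Szekeres and Tur\'an.

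\begin{lemma}
\label{lem.average}Let $q\geq1$ and $0\leq r\leq q$ be integers. Then, there is a zero-one matrix $C$ of order $r$ with $(\det C)^2\geq q^r(4e)^{-q}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.average}.]
The squared determinant of a uniformly random $\pm1$-matrix of order $r+1$ has mean $(r+1)!$. Choose a matrix that attains at least this value. Change signs of rows and columns so that the first row and column consist of ones, and subtract the first row from all the others. The lower right $r\times r$-submatrix is then $-2C$ for a zero-one matrix $C$, and $(\det C)^2\geq(r+1)!/4^r$. It remains to note that $r!\geq q^re^{-q}$ and $4^r\leq4^q$.
\end{proof}

The second is a theorem of Butson \cite{Butson62}.

\begin{lemma}
\label{lem.butson}Let $p$ be a prime, and let $q=p^a(2p)^b$ for some integers $a,b\geq0$. Then, there are elements $h_{ij}\in\ZZ/p\ZZ$, for $i,j\in[q]$, such that the matrix $\left(\omega^{h_{ij}}\right)_{i,j\in[q]}$ has pairwise orthogonal rows for every primitive $p$-th root of unity $\omega$.
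\end{lemma}

(It is enough to have this for one $\omega$; the others follow by Galois conjugation.) From these matrices we obtain a building block whose order is only a constant multiple of its number of blocks per row.

\begin{lemma}
\label{lem.piece}Let $p$ be an odd prime, and let $q=p^a(2p)^b$ with $a\geq0$ and $b\geq1$. Then, there is a $(q/2)$-block matrix $A$ of order $qp-1$ such that
\[
(\det A)^2\geq q^{qp-1}\left(8ep^2\right)^{-q}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.piece}.]
Order the set $\Omega=[q]\times\ZZ/p\ZZ$ so that $(j,x)$ precedes $(j',x')$ whenever $j<j'$. Let $\Lambda$ be the lattice of all vectors in $\ZZ^\Omega$ with sum $0$. The linear map $\phi:\ee_{(j,x)}\mapsto\ee_j$ sends $\Lambda$ onto the lattice of all vectors in $\ZZ^q$ with sum $0$. Let $\Lambda_0\subseteq\Lambda$ be its kernel.

With $h_{ij}$ as in Lemma \ref{lem.butson}, define
\[
R_{i,x}=\sum_{j=1}^q(-1)^{j-1}\ee_{(j,\,x+h_{ij})}\qquad\text{for }(i,x)\in\Omega.
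\]
These vectors are $(q/2)$-alternating, since $q$ is even.

Next, let $C$ be a zero-one matrix of order $q-1$ whose first row is $(1,0,1,\ldots,0,1)$, whose first column has no further ones, and whose remaining submatrix of order $q-2$ is given by Lemma \ref{lem.average}. Thus,
\begin{equation}
(\det C)^2\geq q^{q-2}(4e)^{-q}.\label{eq.detC}
\end{equation}
Number the columns of $\partial C$ by $[q]$. The first row of $\partial C$ is $\phi(R_{1,0})$. Place the other rows of $\partial C$ on the coordinates $(1,0),(2,0),\ldots,(q,0)$ of $\ZZ^\Omega$, and call the resulting vectors $z_2,\ldots,z_{q-1}$. They are $(q/2)$-alternating too, because a vector of length $q-1$ has at most $q/2$ blocks.

Let $\Gamma\subseteq\Lambda$ be the lattice generated by all $R_{i,x}$ and all $z_l$. The sum $\sum_xR_{i,x}$ does not depend on $i$. Hence the generators $R_{2,0},\ldots,R_{q,0}$ can be omitted, and $qp-1$ generators remain. By Lemma \ref{lem.diff}, they are the rows of $\partial A$ for a $(q/2)$-block matrix $A$ of order $qp-1$. We have $|\det A|=[\Lambda:\Gamma]$ as soon as this index is finite.

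To estimate the index, let $\Gamma'\subseteq\Gamma$ be generated by $R_{1,0}$, the $z_l$, and all differences $R_{i,x}-R_{i,0}$. The differences generate $\Phi(\Lambda_0)\subseteq\Lambda_0$, where $\Phi$ is the linear map $\ee_{(i,x)}\mapsto R_{i,x}$. The space $\Lambda_0\otimes\mathbb{C}$ has a basis consisting of the vectors $f_{i,\omega}=\sum_x\omega^{-x}\ee_{(i,x)}$, for $i\in[q]$ and primitive $p$-th roots of unity $\omega$. In this basis,
\[
\Phi\left(f_{i,\omega}\right)=\sum_{j=1}^q(-1)^{j-1}\omega^{h_{ij}}f_{j,\omega}.
\]
For each of the $p-1$ values of $\omega$, the matrix of coefficients has a determinant of absolute value $q^{q/2}$. Thus $[\Lambda_0:\Phi(\Lambda_0)]=q^{q(p-1)/2}$. The remaining $q-1$ generators of $\Gamma'$ are sent by $\phi$ to the rows of $\partial C$, which are linearly independent. Therefore,
\[
[\Lambda:\Gamma']=q^{q(p-1)/2}\,|\det C|.
\]

The group $\Gamma/\Gamma'$ is generated by $R_{2,0},\ldots,R_{q,0}$. Each of these has order dividing $p$, since
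\[
pR_{i,0}\equiv\sum_xR_{i,x}=\sum_xR_{1,x}\equiv0\pmod{\Gamma'}.
\]
Hence $[\Gamma:\Gamma']\leq p^q$. Using (\ref{eq.detC}) and $q\leq2^q$, we conclude that
\[
(\det A)^2\geq q^{q(p-1)}\cdot q^{q-2}(4e)^{-q}\cdot p^{-2q}\geq q^{qp-1}\left(8ep^2\right)^{-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.growing}.]
Theorem \ref{thm.upper} gives $D(n,k)^{2/n}\leq2k$, so only a lower bound is needed.

Fix an odd prime $p$. For $k\geq p$, let $q$ be the largest number of the form $p^a(2p)^b$, with $a\geq0$ and $b\geq1$, that does not exceed $2k$. Then,
\begin{equation}
q/(2k)\to1\qquad\text{as }k\to\infty.\label{eq.dense}
\end{equation}

[\textit{Proof of (\ref{eq.dense}):} Let $\varepsilon>0$. The ratio $\log(2p)/\log p$ is irrational. Hence there is a $b_0$ such that the residues of the numbers $b\log(2p)$, for $b\in[b_0]$, meet every arc of length $\varepsilon$ in $\mathbb{R}/(\log p)\ZZ$. Thus, the interval $[\log(2k)-\varepsilon,\log(2k)]$ contains a number $a\log p+b\log(2p)$ with $a\in\ZZ$ and $b\in[b_0]$. When $k$ is large, $a$ is nonnegative.]

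Write $n=t(qp-1)+r$ with $0\leq r<qp-1$, and write $r$ as a sum of $p$ integers between $0$ and $q$. Form the direct sum of $t$ copies of the matrix from Lemma \ref{lem.piece} and of the $p$ matrices of these orders from Lemma \ref{lem.average}. Since $q\leq2k$, this is a $k$-block matrix of order $n$. Hence,
\[
D(n,k)^2\geq q^n\left(8ep^2\right)^{-qt}(4e)^{-qp}.
\]
We have $qt\leq n/(p-1)$, because $qp-1\geq q(p-1)$. Consequently,
\[
\frac{D(n,k)^{2/n}}{2k}\geq\frac q{2k}\cdot\left(8ep^2\right)^{-1/(p-1)}\cdot(4e)^{-2pk/n}.
\]
When $k\to\infty$ and $k/n\to0$, the first and third factors on the right tend to $1$. The middle factor can be made arbitrarily close to $1$ by the choice of $p$. The theorem follows.
\end{proof}

\section{\label{sect.conj}Disproof of the Bruhn--Rautenbach conjecture}

We now turn to two blocks. The following is \cite[Conjecture 11]{BruRau18}.

\begin{conjecture}
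\label{conj.br}Every $2$-block matrix $A$ of order $n$ satisfies $|\det A|\leq4^{n/3}$.
\end{conjecture}

We recall the enumeration of domino tilings by Kasteleyn \cite{Kastel61} and by Temperley and Fisher \cite{TemFis61}. The $2m\times2m$-board has exactly
\[
T_m=\prod_{j=1}^m\ \prod_{l=1}^m\left(4\cos^2\frac{\pi j}{2m+1}+4\cos^2\frac{\pi l}{2m+1}\right)
\]
tilings; the first values are $2$, $36$, $6728$ and $12\,988\,816$. The corresponding integral is $L_2=e^{4G/\pi}$, where $G=0.9159\ldots$ is Catalan's constant.

\begin{theorem}
\label{thm.two}\textbf{(a)} For each positive integer $m$, there is a $2$-block matrix $A$ of order $2m^2+2$ with $|\det A|=T_m$.

\textbf{(b)} Conjecture \ref{conj.br} is false for $n=34$.

\textbf{(c)} We have
\[
3.209\ldots=e^{4G/\pi}\ \leq\ c_2\ \leq\ \frac{256}{27e}=3.488\ldots.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.two}.]
\textbf{(a)} Apply Theorem \ref{thm.lower} \textbf{(a)} to $k=2$. The number $\cos^2\frac{\pi j}{2m+1}$ is unchanged when $j$ is replaced by $2m+1-j$. Hence the product in that theorem equals $T_m^4$.

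\textbf{(b)} Take $m=4$. The matrix has order $34$, and
\[
T_4=12\,988\,816>8\,388\,608=2^{23}>4^{34/3}.
\]

\textbf{(c)} These are the bounds $L_2\leq c_2\leq U(4)$ from Theorems \ref{thm.lower} and \ref{thm.upper}.
\end{proof}

In fact, the conjecture fails by an exponential factor. We have $4^{1/3}=1.587\ldots$, whereas (\ref{eq.fekete}) and Theorem \ref{thm.two} \textbf{(c)} give the following.

\begin{corollary}
We have $D(n,2)\leq1.868^n$ for all $n$, and $D(n,2)\geq1.791^n$ for all sufficiently large $n$.
\end{corollary}

\section{\label{sect.fin}Final remarks}

\subsection{The exact constants}

Theorem \ref{thm.main} determines the order of magnitude of $2k-\frac12-c_k$, but not its exact value. We know of no construction that beats Theorem \ref{thm.lower}. Is $c_k=L_k$ for all $k$? In particular, is $c_2=e^{4G/\pi}$?

The number $L_k$ is also the growth rate, per vertex, of the number of spanning trees of large boxes in $\ZZ^k$; see \cite{Lyons05}. McKay \cite{McKay83} showed that the largest such rate among $d$-regular graphs, for $d\geq3$, is
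\[
\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}=d-\frac12+O(1/d).
\]
The term $-\frac12$ is the same as in Theorem \ref{thm.main}. A Laplacian matrix is positive semidefinite and integral, and has row sums $0$; so does $B^TB$ for any integer zero-sum matrix $B$. The proof of Theorem \ref{thm.zerosum} shows that these properties alone force the loss of $\frac12$, even when some off-diagonal entries are positive.

\subsection{Paths in a tree}

A $1$-block matrix records which edges of a path belong to which of some given subpaths. Bruhn and Rautenbach also considered the matrices obtained by replacing the ambient path with a tree. For a tree with $n$ edges, they bounded the determinant by $2^n$ (\cite[Theorem 12]{BruRau18}). Their change of coordinates and their row elimination can be combined with Theorem \ref{thm.zerosum} to lower the base.

\begin{theorem}
\label{thm.tree}Consider $n$ paths in a tree with $n\geq1$ edges. Let $A$ be the zero-one matrix whose rows are the indicator vectors of the edge sets of these paths. Then,
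\[
|\det A|\leq\left(4\,U(4)\right)^{n/4}<1.933^n.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.tree}.]
We may assume that each path has at least one edge. Choose a root of the tree. The \emph{top} of a path is its vertex nearest to the root. Call the path \emph{straight} if its top is one of its ends, and \emph{bent} otherwise.

Replace the basis vector of the edge joining a vertex $x$ to its parent $y$ by $\ee_x-\ee_y$. This turns $A$ into a zero-sum matrix $B$ with $\Delta(B)=|\det A|$, whose columns are indexed by the vertices. A straight path with top $w$ and other end $v$ gives the row $\ee_v-\ee_w$. A bent path with top $w$ and ends $u,v$ gives the row $\ee_u+\ee_v-2\ee_w$.

Let $W$ be the set of the tops of our paths, and let $F$ be the set of all other vertices. Every childless vertex lies in $F$. For each $w\in W$, choose one of the paths with top $w$ as its \emph{pivot}, taking a bent one if possible. Let $\beta$ be the number of bent pivots, and set $m=n-|W|=|F|-1$. The top of a bent path has at least two children, and there are fewer such vertices than childless ones. Thus,
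\begin{equation}
\beta\leq m\qquad\text{and}\qquad\beta+m\leq n.\label{eq.beta}
\end{equation}

Working upwards, define a probability vector $\mu_x$ on $F$ for each vertex $x$. For $x\in F$, set $\mu_x=\ee_x$. For $w\in W$, set $\mu_w=\mu_v$ if the pivot is straight with other end $v$, and $\mu_w=\frac12(\mu_u+\mu_v)$ if it is bent with ends $u,v$. By induction, $\mu_x$ is supported in the subtree rooted at $x$, and $\ee_x-\mu_x$ is a linear combination of pivot rows.

We can therefore replace each $\ee_x$ by $\mu_x$ in all non-pivot rows without changing $\Delta(B)$. These rows then form an $m\times(m+1)$ zero-sum matrix $B'$ on the columns $F$, and vanish on $W$. On the columns $W$, suitably ordered, the pivot rows form a triangular matrix with $\beta$ diagonal entries $-2$ and all other diagonal entries $-1$. Deleting a column in $F$, we find
\[
|\det A|=2^\beta\Delta(B').
\]

A straight non-pivot path gives a row $\mu_{v'}-\mu_w$ of $B'$, which is a convex combination of vectors $\ee_a-\ee_c$. A bent non-pivot path has a bent pivot at its top, and thus gives a row $\mu_{u'}+\mu_{v'}-\mu_u-\mu_v$. The two ends of a bent path are the roots of disjoint subtrees. Hence this row is a convex combination of vectors $\ee_a+\ee_b-\ee_c-\ee_d$ with $a\neq b$ and $c\neq d$.

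In both cases, the row is a convex combination of integer vectors with sum $0$ and squared length at most $4$. Multilinearity of the determinant and Theorem \ref{thm.zerosum} \textbf{(b)} give $\Delta(B')\leq\rho^m$, where $\rho=\sqrt{U(4)}$. (For $m=0$, this is trivial.) Since $1<\rho<2$, we conclude from (\ref{eq.beta}) that
\[
|\det A|\leq2^\beta\rho^m=(2\rho)^{(\beta+m)/2}\,(2/\rho)^{(\beta-m)/2}\leq(2\rho)^{n/2}=\left(4\,U(4)\right)^{n/4}.\qedhere
\]
\end{proof}

We do not expect the base in Theorem \ref{thm.tree} to be optimal.

\end{document}
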